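\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the Frankel type theorem in Euclidean and hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xue proved a sharp upper bound for the mean curvatures of two boundary components of a
connected region in Euclidean or hyperbolic space. Its Euclidean case answers a question of
Gromov, settled independently by Ge. We deduce the bound from the second derivative test at
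the center of one ball touching both components. The same test gives Xue's decay estimates
and improves the hyperbolic rate from $R^{-2/3}$ to $R^{-1}$.
\end{abstract}

\maketitle

\section{Introduction}

Slabs are the only mean convex regions of $\R^3$ with disconnected boundary, as one sees from
the work of Hoffman and Meeks~\cite{HM}. In higher dimensions catenoids provide others.
Gromov~\cite{Gro} conjectured that, even so, no boundary component of such a region has mean
curvature bounded away from zero. This note gives a short proof of the following answer and
of its sharp extension to hyperbolic space.

\begin{theorem}[{\cite[Theorem 1.1]{Xue}}]\label{thm:gromov}
If a connected mean convex region in $\R^{n+1}$ has disconnected boundary, then every
component $\Sigma$ of the boundary is non-compact and satisfies $\inf_\Sigma H=0$.
\end{theorem}

\begin{remark}
The equality $\inf_\Sigma H=0$ was proved independently by Ge~\cite{Ge}. The proofs of Xue
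and Ge are the closest earlier work, and we compare them with ours below.
\end{remark}

The remaining statements use the following notation.

\begin{definition}
Let $n\ge1$ and $\kappa\ge0$. We write $(M^{n+1},g)$ for the simply connected space form of
curvature $-\kappa^2$, and $|x|$ for the distance from $x$ to a fixed origin. A \emph{region}
is an open set $\Omega\subset M$ that lies locally on one side of its boundary, a smooth
properly embedded hypersurface. From now on $\Omega$ is a connected region, and
$\Sigma_1,\Sigma_2$ are two different components of $\partial\Omega$.

On $\Sigma_i$ we have the inward unit normal $\nu_i$, the second fundamental form
$h_i(X,Y)=\ip{\nabla_XY}{\nu_i}$ and the mean curvature $H_i=\operatorname{tr}h_i$. Thus the
unit ball of $\R^{n+1}$ has $H=n$. \emph{Mean convex} means $H\ge0$ on $\partial\Omega$, and
$\inf_AH_i$ is the infimum over $A\cap\Sigma_i$.
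\end{definition}

The main theorem needs no assumption on the sign of the mean curvature.

\begin{theorem}[{\cite[Theorem 1.3]{Xue}}]\label{thm:main}
We have
\[
  \inf H_1+\inf H_2\le 2n\kappa\tanh\Bigl(\frac{\kappa}{2}\,d(\Sigma_1,\Sigma_2)\Bigr).
\]
In particular, the sum is at most $0$ if $\kappa=0$ and is less than $2n\kappa$ if $\kappa>0$.
\end{theorem}

The method also yields the three decay estimates of~\cite{Xue}. For $\kappa=0$ the next result
is~\cite[Theorem 1.4]{Xue}. For $\kappa>0$ it strengthens~\cite[Theorem 1.6]{Xue}, where the
error term is $13n\kappa^{1/3}R^{-2/3}$.

\begin{theorem}\label{thm:decay}
Suppose that $\Sigma_1$ and $\Sigma_2$ are non-compact, and put $A_R=\{R/3<|x|<R\}$. For all
large $R$,
\[
  \inf_{A_R}H_1+\inf_{A_R}H_2\le 2n\kappa+32nR^{-1}.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{Xue}}]\label{thm:decay2}
Suppose that $\kappa=0$ and $\inf H_1+\inf H_2=0$. Then neither $\Sigma_1$ nor $\Sigma_2$ is
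compact. If $0<\beta<1$ and $A_{\beta,R}=\{\beta R<|x|<R\}$, then
\[
  0\le\inf_{A_{\beta,R}}H_1+\inf_{A_{\beta,R}}H_2=o(R^{-2})\qquad\text{as }R\to\infty.
\]
\end{theorem}

\begin{example}
The $s$-neighborhood of a totally geodesic hyperplane has $H_1=H_2=n\kappa\tanh(\kappa s)$
and $d(\Sigma_1,\Sigma_2)=2s$, so equality can occur in Theorem~\ref{thm:main}. Examples
concerning the Euclidean decay rates are given in~\cite{Xue}.
\end{example}

\subsection*{Ideas of the proof}
When $d(\Sigma_1,\Sigma_2)$ is attained, Theorem~\ref{thm:main} follows from Frankel's second
variation argument~\cite{Fra}. Otherwise one has to penalize the distance to obtain a
minimizer, and the penalty tilts the two tangent planes against each other. A tilt $\theta$
across a gap $\delta$ contributes about $\theta^2/\delta$ to the second variation, and
$\delta$ may be arbitrarily small.

Xue controls this by minimizing length in a conformal metric. That requires a weighted second
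variation formula, estimates for the curvature terms of the conformal factor and, in
hyperbolic space, a bound on the oscillation of the factor along the geodesic. Ge, who works
in $\R^{n+1}$, minimizes a penalized version of $\sqrt{|x-y|}$ over pairs of boundary points.
He shows that the minimizing segment stays in the region and is nearly normal at its ends,
chooses nearly equal frames there, and uses the square root to absorb their difference.

We penalize a ball instead of a curve. With $d_i=d(\cdot,\Sigma_i)$ and a small penalty
$\psi$, we minimize
\[
  \max(d_1,d_2)+\psi\qquad\text{over } M.
\]
A minimum point is the center of a ball touching both $\Sigma_1$ and $\Sigma_2$. Whatever
$\psi$ is, the radii to the two contact points are exactly normal. They also make equal angles
with the hyperplane bisecting them, so a single basis of that hyperplane projects to an exactly
orthonormal basis of each tangent plane. The second derivative test in this basis proves the
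theorem. No term $\theta^2/\delta$ arises, and the computation is the same for every $\kappa$.

Several ingredients are borrowed. Penalization goes back to Omori~\cite{Omo} and is the
starting point of~\cite{Ge}. Replacing a distance function by a smooth upper barrier is
Calabi's device~\cite{Cal}. The mirror symmetry of the tangent planes at two contact points of
a ball is used in the two-point arguments of Andrews~\cite{And} and Brendle~\cite{Bre}. Our
contribution is the choice of the function above and the trace over the bisector.

Theorems~\ref{thm:gromov} and~\ref{thm:main} are fully proved by the end of
Section~\ref{sec:main}. Section~\ref{sec:decay} serves only for the decay estimates.

\section{Properties of the distance functions}

Let $d_i=d(\cdot,\Sigma_i)$, and let $U_i$ be the component of $M\setminus\Sigma_i$ containing
$\Omega$. It is closed in $M\setminus\Sigma_i$, so $\Sigma_2\subset U_1$ and
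$\Sigma_1\subset U_2$.

The normal $\nu_i$ points into $U_i$, and $-\nu_i$ never does. Otherwise some loop would meet
$\Sigma_i$ exactly once, transversally, whereas a contractible loop has even intersection
number with a properly embedded hypersurface. (This is the standard separation
argument~\cite{Sam}.) Consequently, if $z\in U_i$ and $p$ is a point of $\Sigma_i$ nearest to
$z$, the segment from $p$ to $z$ starts in the direction $\nu_i(p)$.

For such $z$ and $p$, let $r=d_i(z)$ and let $N$ be the unit velocity of the segment at $z$.
Define $P\colon T_zM\to T_p\Sigma_i$ by projecting orthogonally to $N^\perp$ and then
translating in parallel along the segment. Thus
\begin{equation}\label{eq:P}
  |PZ|^2=|Z|^2-\ip{Z}{N}^2 .
\end{equation}

\begin{lemma}\label{lem:barrier}
Near $z$ there is a smooth function $f\ge d_i$ with $f(z)=r$, $\nabla f(z)=N$ and
\[
  \nabla^2f(Z,Z)=\cosh^2(\kappa r)\bigl(\kappa\tanh(\kappa r)\,|PZ|^2-h_i(PZ,PZ)\bigr)
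  \qquad\text{for }Z\in T_zM.
\]
\end{lemma}

\begin{proof}
Choose a smooth map $\pi$ from a neighborhood of $z$ to $\Sigma_i$ with $\pi(z)=p$ and
$d\pi_z=\cosh(\kappa r)P$, and put $f(y)=d(y,\pi(y))$. Then $f\ge d_i$ and $f(z)=r$, and $f$
is smooth near $z$ because $r>0$.

Let $y$ leave $z$ along a geodesic with velocity $Z$. The segments from $\pi(y)$ to $y$ vary
by a Jacobi field. Its normal part solves $J''=\kappa^2J$ in a parallel frame, with end values
$\cosh(\kappa r)PZ$ and $PZ$, so $J(s)=\cosh(\kappa(r-s))PZ$. The first variation of length is
$\ip{Z}{N}$. The second is
\[
  -h_i(J(0),J(0))+\int_0^r\bigl(|J'|^2+\kappa^2|J|^2\bigr)\,ds
  =-\cosh^2(\kappa r)\,h_i(PZ,PZ)+\kappa\sinh(\kappa r)\cosh(\kappa r)\,|PZ|^2 .\qedhere
\]
\end{proof}

\section{Main estimate}\label{sec:est}

Put $m=\max(d_1,d_2)$. This function is continuous, and it is positive because $\Sigma_1$ and
$\Sigma_2$ are disjoint closed sets. Throughout this section $\psi$ is a smooth function near
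a point $z$, and we assume that
\begin{equation}\label{eq:hyp}
  m+\psi\ \text{ has a local minimum at }z,\qquad |\nabla\psi(z)|\le\tfrac12 .
\end{equation}
We write $r=m(z)$.

\subsection{Construction of the touching ball}
If $d_1(z)>d_2(z)$, moving $z$ toward a nearest point of $\Sigma_1$ lowers $m$ at unit speed,
which contradicts~\eqref{eq:hyp}. By symmetry, $d_1(z)=d_2(z)=r$. So the open ball $B(z,r)$
misses $\Sigma_1\cup\Sigma_2$, and its boundary contains points $p_1\in\Sigma_1$ and
$p_2\in\Sigma_2$.

The radius from $z$ to $p_2\in U_1$ does not meet $\Sigma_1$, so $z\in U_1$. Likewise
$z\in U_2$. Let $N_i$, $P_i$, $f_i$ be the objects that Section~2 attaches to $z$ and $p_i$.
Since $p_1\ne p_2$, we have $N_1\ne N_2$.

\subsection{Variation of the center}
Near $z$, the set $\Gamma=\{f_1=f_2\}$ is therefore a smooth hypersurface, and $T_z\Gamma$ is
the bisector $(N_1-N_2)^\perp$. On $\Gamma$ we have $f_1+f_2=2\max(f_1,f_2)\ge2m$, with
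equality at $z$. Hence the restriction of $f_1+f_2+2\psi$ to $\Gamma$ has a local minimum at
$z$. By the Lagrange multiplier rule there is $t\in\R$ such that
\[
  F=(1+t)f_1+(1-t)f_2+2\psi
\]
has a critical point at $z$. As $F=f_1+f_2+2\psi$ on $\Gamma$, it follows that
\begin{equation}\label{eq:second}
  \nabla^2F(Z,Z)\ge0\qquad\text{for }Z\in T_z\Gamma .
\end{equation}

Write $N_1=V+W$ and $N_2=V-W$. Then $V\perp W$ and $|V|^2+|W|^2=1$. The equation
$\nabla F(z)=0$ reads $V+tW=-\nabla\psi(z)$, so
\[
  |\nabla\psi(z)|^2=|V|^2+t^2|W|^2 .
\]
The right side is a convex combination of $1$ and $t^2$, and it is less than $1$. Therefore
\begin{equation}\label{eq:first}
  |t|\le|\nabla\psi(z)|,\qquad |V|\le|\nabla\psi(z)|\le\tfrac12 .
\end{equation}

\subsection{The estimate}

\begin{theorem}[Main estimate]\label{thm:est}
Under~\eqref{eq:hyp}, there are points $p_i\in\Sigma_i$ at distance $r=m(z)$ from $z$, a
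number $t$ with $|t|\le|\nabla\psi(z)|$, and vectors $Z_1,\dots,Z_n\in T_zM$ with
$1\le|Z_j|^2\le\frac43$, such that
\[
  (1+t)H_1(p_1)+(1-t)H_2(p_2)\le 2n\kappa\tanh(\kappa r)
  +\frac{2}{\cosh^2(\kappa r)}\sum_{j=1}^n\nabla^2\psi(Z_j,Z_j).
\]
\end{theorem}

\begin{proof}
Take $p_i$ and $t$ as above. For $Z\in T_z\Gamma=W^\perp$ we have
$\ip{Z}{N_1}=\ip{Z}{N_2}=\ip{Z}{V}$, so~\eqref{eq:P} gives
\[
  |P_1Z|^2=|P_2Z|^2=|Z|^2-\ip{Z}{V}^2 .
\]
By~\eqref{eq:first}, this quadratic form lies between $\frac34|Z|^2$ and $|Z|^2$. Let
$Z_1,\dots,Z_n$ be a basis of $T_z\Gamma$ that is orthonormal for it. Then
$P_iZ_1,\dots,P_iZ_n$ is an orthonormal basis of $T_{p_i}\Sigma_i$ for both $i=1$ and $i=2$.
Lemma~\ref{lem:barrier} now gives
\[
  \sum_j\nabla^2f_i(Z_j,Z_j)=\cosh^2(\kappa r)\bigl(n\kappa\tanh(\kappa r)-H_i(p_i)\bigr).
\]
Summing~\eqref{eq:second} over the $Z_j$ finishes the proof.
\end{proof}

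\section{Proof of the theorems}

\subsection{The main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $o\in M$ and $L,\ell$ satisfy $m(o)\le L\le\ell/4$. Put $\rho=d(o,\cdot)$ and
$\psi=L\rho^2/\ell^2$. The function $m+\psi$ tends to infinity at infinity, so it has a
minimum point $z$. Comparison with $o$ gives
\begin{equation}\label{eq:compare}
  r+L\rho(z)^2/\ell^2\le L,\qquad\text{where }r=m(z)>0 .
\end{equation}
Hence $r\le L$, $\rho(z)<\ell$ and $|\nabla\psi(z)|\le2L/\ell\le\frac12$. The Hessian of
$\rho^2$ has eigenvalues $2$ and $2\kappa\rho\coth(\kappa\rho)\le2(1+\kappa\rho)$, the latter
being read as $2$ when $\kappa\rho=0$. So Theorem~\ref{thm:est} gives
\begin{equation}\label{eq:local}
  (1+t)H_1(p_1)+(1-t)H_2(p_2)\le2n\kappa\tanh(\kappa r)
  +\frac{16nL(1+\kappa\ell)}{3\ell^2\cosh^2(\kappa r)},\qquad |t|\le\frac{2L}{\ell}.
\end{equation}

We may assume that both $c_i=\inf H_i$ are finite. Since $1\pm t>0$, we can replace $H_i(p_i)$
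by $c_i$ in~\eqref{eq:local}. Letting $\ell\to\infty$, we obtain
$c_1+c_2\le2n\kappa\tanh(\kappa L)$. Finally, for any $x_1\in\Sigma_1$ and $x_2\in\Sigma_2$ we
may take $o$ to be their midpoint and $L=\frac12d(x_1,x_2)$. Now take the infimum over $x_1$
and $x_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gromov}]
Let $\Sigma_1=\Sigma$ and let $\Sigma_2$ be any other component. The numbers $\inf H_1$ and
$\inf H_2$ are non-negative and their sum is at most $0$, so both vanish.

Suppose that $\Sigma_1$ is compact, and let $p$ maximize $|x|$ on it. At $p$ the mean
curvature with respect to $-p/|p|$ is positive, so mean convexity forces $-\nu_1(p)=p/|p|$.
The connected set $\{|x|>|p|\}$ therefore misses $U_1$. As $U_1$ is open and contains
$\Sigma_2$, we conclude that $\Sigma_2$ is compact and
$\max_{\Sigma_2}|x|<\max_{\Sigma_1}|x|$. The same argument applied to $\Sigma_2$ gives the
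opposite inequality, a contradiction.
\end{proof}

\subsection{The decay estimates}\label{sec:decay}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Take $R$ so large that both $\Sigma_i$ meet the sphere $S=\{|x|=2R/3\}$, and put
$e_i=\inf_{A_R}H_i-n\kappa$. Suppose that $e_1+e_2>32n/R$ and, say, $e_2\ge e_1$. Then
$|e_1|\le e_2$ and $L:=n/e_2<R/16$.

We first find a point where $m\le L$, by comparison with spheres as in~\cite{Xue}. Start at
$o\in S\cap\Sigma_1$ and follow a path in $S$ until it first meets $\Sigma_2$. Until then the
path lies in $U_2$. At a point $x$ of the path with $0<d_2(x)<R/3$, the ball $B(x,d_2(x))$
touches $\Sigma_2$ from the side of $\nu_2$ at a point of $A_R$. There $H_2$ is at most the
mean curvature of the ball, so $n\kappa+e_2\le n\kappa+n/d_2(x)$, that is, $d_2(x)\le L$. Thus
$d_2$ takes no value in $(L,R/3)$ along the path. Since it ends at $0$, we get
$m(o)=d_2(o)\le L$.

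Apply~\eqref{eq:compare} and~\eqref{eq:local} with $\ell=R/3$. The first gives
$r\le2L(1-\rho(z)/\ell)<\ell-\rho(z)$, so $p_1,p_2\in B(o,\ell)\subset A_R$. In the second,
$16L/(3\ell)<1$ and $\cosh^{-2}\le2(1-\tanh)$, so the last term is at most
$n/\ell+2n\kappa(1-\tanh(\kappa r))$. Hence $(1+t)e_1+(1-t)e_2\le n/\ell$, and
\[
  e_1+e_2\le\frac n\ell+2|t|e_2\le\frac{n}{\ell}+\frac{4n}{\ell}=\frac{15n}{R},
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decay2}]
Here we need the main estimate without the weights $1\pm t$. In Lemma~\ref{lem:barrier},
choose $d\pi_z=\alpha P$ for a constant $\alpha$. Differentiating $f(y)=|y-\pi(y)|$ gives
$\nabla f(z)=N$ as before, and
\[
  \nabla^2f(Z,Z)=(1-\alpha)^2r^{-1}|PZ|^2-\alpha^2h_i(PZ,PZ).
\]
The number $t$ in Section~\ref{sec:est} depends only on $N_1$, $N_2$ and $\nabla\psi(z)$. We
may therefore take $\alpha=(1+t)^{-1/2}$ for $f_1$ and $\alpha=(1-t)^{-1/2}$ for $f_2$. Since
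$|\sqrt{1\pm t}-1|\le|t|$, the sum of~\eqref{eq:second} over the $Z_j$ now yields
\begin{equation}\label{eq:unweighted}
  0\le H_1(p_1)+H_2(p_2)\le\frac{2n|\nabla\psi(z)|^2}{r}+2\sum_j\nabla^2\psi(Z_j,Z_j),
\end{equation}
where the first inequality comes from the hypothesis of the theorem.

We claim that the minimum $\mu>0$ of $m$ over $\{|x|\le R\}$ is attained on $\{|x|=R\}$. If
not, then for every small $\eta>0$ the function $m-\eta|x|^2$ has an interior minimum point.
Then~\eqref{eq:unweighted} gives $0\le8n\eta^2R^2/\mu-4n\eta$, which fails for small $\eta$.
It follows that $\min_{|x|=R}m\to\inf m$ as $R\to\infty$. In particular, neither $\Sigma_i$ is
compact.

Fix $\delta>0$, and choose $a\ge0$ with $m>a$ everywhere and $\inf m<a+\delta$. For large $R$
there is a point $o$ with $|o|=(1+\beta)R/2$ and $m(o)<a+\delta$. Put $\ell=(1-\beta)R/4$. On
$B(o,\ell)$ we use the cutoff $u=(1-|x-o|^2/\ell^2)^2$ from~\cite{Xue}, which satisfies
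$|\nabla u|^2\le16u/\ell^2$ and $\nabla^2u\ge-4g/\ell^2$. The quotient $(m-a)/u$ attains its
minimum $\lambda\in(0,\delta)$ at an interior point $z$. With $\psi=-\lambda u$, the function
$m+\psi$ is then minimal at $z$, and $\lambda u(z)\le r\le a+\delta$. Hence
\[
  |\nabla\psi(z)|^2\le16\delta r/\ell^2,\qquad\nabla^2\psi\le4\delta g/\ell^2 .
\]
For large $R$, condition~\eqref{eq:hyp} holds and $p_1,p_2\in B(o,2\ell)\subset A_{\beta,R}$.
By~\eqref{eq:unweighted}, $H_1(p_1)+H_2(p_2)\le43n\delta/\ell^2$. As $\delta$ is arbitrary,
the upper bound follows. The lower bound is immediate from the hypothesis.
\end{proof}

\end{document}
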